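\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\Lg}{{}^L\mathfrak{g}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\ep}{\epsilon}
\newcommand{\wt}{\mathrm{wt}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\title[Langlands duality for crystals]{Langlands duality for crystals from the tensor product rule}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the Frenkel--Hernandez duality between the crystals, and hence the characters, of irreducible representations of Langlands dual Lie algebras. The proof is one induction on the length of a word in the crystal operators. It rests on the tensor product rule, and needs no model for the crystals, no $\B(\infty)$ and no distinction between types. By a separate counting argument we also prove the conjecture of Frenkel and Hernandez on the set of all crystal elements whose weights lie in the dual weight lattice.
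\end{abstract}

\maketitle

\section{Introduction}

Let $\g$ be a simple Lie algebra with Cartan matrix $(C_{i,j})_{i,j\in I}$, and let $\Lg$ be the Lie algebra attached to the transposed matrix. Frenkel and Hernandez \cite{FH} showed that every irreducible representation of $\Lg$ can be found, at the level of characters and of crystals, inside an irreducible representation of $\g$. The purpose of this paper is to derive their theorem directly from the first properties of crystal bases.

Write $r_i$ for the labels of the Dynkin diagram, $r$ for the largest of them, and put $m_i=1+r-r_i$. The weight lattice of $\Lg$ may be identified with the sublattice $P'$ of the weight lattice of $\g$ spanned by the $m_i\om_i$. A dominant weight $\la\in P'$ then labels a crystal $\B(\la)$ for $\g$ and a crystal $\B^L(\la)$ for $\Lg$. The duality says that the operators
$$
e_i^{m_i},\qquad f_i^{m_i}\qquad (i\in I)
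$$
generate a copy of $\B^L(\la)$ from the highest element of $\B(\la)$. In particular, each weight multiplicity for $\Lg$ is bounded by the corresponding one for $\g$.

\medskip

The earlier proofs of the crystal statement that we know are computations in an explicit model, and they depend on a theorem identifying that model with $\B(\la)$. The proof in \cite{FH} uses monomials, as does the later one of Salisbury and Scrimshaw \cite{SS}. There the identification comes from quiver varieties \cite{N}, or from a reduction to rank two and the structure of $\B(\infty)$ \cite{K03}. As is noted in \cite{FH}, the statement is also a case of Kashiwara's similarity theorem \cite[Theorem 5.1]{K96}, whose proof uses the embedding \cite{K93} of $\B(\infty)$ into an infinite tensor product of elementary crystals. Pan and Scrimshaw \cite{PS} use Littelmann's paths \cite{L95}, where the computation is particularly transparent. But the identification of the path crystal with $\B(\la)$ is itself deduced from similarity in \cite{K96}, and from a uniqueness theorem for families of crystals in \cite{J}.

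We remove both the model and the identification theorem. Our observation is that the highest components of $\B(\la)\otimes\B(\mu)$ and $\B(\mu)\otimes\B(\la)$ are isomorphic, and that this fact alone determines the crystals recursively. Take a word in the crystal operators which does not kill the highest element of $\B(\la)$ and involves at least two indices. In the first product it acts entirely on $\B(\la)$. In the second, for a suitable fundamental weight $\mu$, it splits into two strictly shorter words, one for each factor. The splitting is the same for $\g$ and for $\Lg$, and the duality follows by induction.

Two ingredients of this argument are borrowed. The compatibility of powers of crystal operators with tensor products (Lemma \ref{scale}) is standard in the theory of virtual crystals \cite{B,OSS}, where it is used to reduce to fundamental crystals, which are then treated type by type. The choice of $\mu$ is a device from Kashiwara's grand loop \cite[Section 4]{K91}. What we add is the remark that, for words containing both raising and lowering operators, these two ingredients make up a complete proof. Both are proved below.

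\medskip

For characters alone more is known. The part of the character of $L(\la)$ supported on $P'$ is the character of an actual $\Lg$-module, as conjectured in \cite{FH}. This follows from the work of Littelmann \cite{L98} and McGerty \cite{M} on the quantum Frobenius map, and McGerty also gave a short proof by the Weyl character formula. These arguments do not give the isomorphism of crystals. We show that a refinement of McGerty's computation proves the stronger Conjecture 6.4 of \cite{FH}, for which we have not found a general proof in the literature.

\medskip

Section \ref{duality} contains the statement of the duality and its complete proof. Section \ref{conj} is a supplement on the two conjectures, and nothing in Section \ref{duality} depends on it.

\section{Duality of characters and crystals}\label{duality}

In this section we state the duality, first for characters and then for crystals. After a reminder and an example, we prove it in Section \ref{pf}.

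Let $P$ be the weight lattice of $\g$ and $P^+$ the set of dominant weights. Let $\alpha_i$, $\check\alpha_i$, $\om_i$ be the simple roots, simple coroots and fundamental weights. Our conventions are $C_{i,j}=\alpha_j(\check\alpha_i)$ and $r_iC_{i,j}=r_jC_{j,i}$. Every label is $1$ or $r$, so that $m_i=1+r-r_i=r/r_i$.

\subsection{The duality for characters}\label{char}

Put
$$
P'=\{\nu\in P\mid \nu(\check\alpha_i)\in m_i\Z\text{ for all }i\},\qquad
\alpha_i^L=m_i\alpha_i,\qquad \check\alpha_i^L=\check\alpha_i/m_i .
$$
Then $\alpha_j^L(\check\alpha_i^L)=r_iC_{i,j}/r_j=C_{j,i}$. So we may regard $P'$ as the weight lattice of $\Lg$, with simple roots $\alpha_i^L$, simple coroots $\check\alpha_i^L$ and fundamental weights $\check\om_i=m_i\om_i$. This identification is the map $\Pi$ of \cite{FH}.

For $\la\in P^+$ let $\chi(\la)=\sum_{\nu\in P}d(\la,\nu)e^\nu$ be the character of the irreducible $\g$-module $L(\la)$, and set
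$$
\Pi(\chi(\la))=\sum_{\nu\in P'}d(\la,\nu)e^\nu .
$$
For $\la\in P'\cap P^+$ let $\chi^L(\la)$ be the irreducible character of $\Lg$ with highest weight $\la$. Since $\nu(\check\alpha_i^L)\alpha_i^L=\nu(\check\alpha_i)\alpha_i$, the two Lie algebras have the same Weyl group $W$, and it preserves $P'$. Hence $\Pi(\chi(\la))$ is $W$-invariant, and so it is a virtual character of $\Lg$.

\begin{thm}[{\cite[Theorem 2.4]{FH}}]\label{thmchar}
For $\la\in P'\cap P^+$, every coefficient of $\chi^L(\la)$ is at most the corresponding coefficient of $\Pi(\chi(\la))$.
\end{thm}

\subsection{The duality for crystals}

Let $\la\in P'\cap P^+$. We write $u_\la$ for the highest element of the $\g$-crystal $\B(\la)$, and $v_\la$ for that of the $\Lg$-crystal $\B^L(\la)$. The crystal operators are denoted by $e_i,f_i$ for both Lie algebras. On a $\g$-crystal we also have the operators
$$
e_i^L=e_i^{m_i},\qquad f_i^L=f_i^{m_i}.
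$$
Denote by $\B'(\la)$ the set of elements of $\B(\la)$ that can be reached from $u_\la$ by the $e_i^L$ and $f_i^L$.

\begin{thm}[{\cite[Theorem 2.6]{FH}}]\label{thmcrys}
For $\la\in P'\cap P^+$ there is a weight-preserving bijection $S\colon\B^L(\la)\to\B'(\la)$ such that, with $S(0)=0$,
$$
Se_i=e_i^LS,\qquad Sf_i=f_i^LS\qquad(i\in I).
$$
That is, $(\B'(\la),e_i^L,f_i^L,\wt)$ is an $\Lg$-crystal isomorphic to $\B^L(\la)$.
\end{thm}

Theorem \ref{thmchar} follows by counting the elements of each weight.

\subsection{Reminder -- tensor products of crystals}\label{remind}

Everything in this subsection applies to $\Lg$ as well as to $\g$. All our crystals are semi-normal. Thus $e_i$ and $f_i$ are mutually inverse partial bijections, with value $0$ where undefined, which change the weight by $\alpha_i$ and $-\alpha_i$. The numbers
$$
\ep_i(b)=\max\{k\mid e_i^kb\neq0\},\qquad \phi_i(b)=\max\{k\mid f_i^kb\neq0\}
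$$
satisfy $\phi_i(b)-\ep_i(b)=\wt(b)(\check\alpha_i)$.

In a tensor product weights add, and the rest of the structure is governed by the integers
$$
D_i(b_1\otimes b_2)=\phi_i(b_1)-\ep_i(b_2).
$$
The operator $f_i$ acts on the left factor if $D_i>0$, and on the right factor otherwise. The operator $e_i$ acts on the right factor if $D_i<0$, and on the left factor otherwise. Finally,
\begin{equation}\label{eps}
\ep_i(b_1\otimes b_2)=\ep_i(b_1)+\max\{0,-D_i(b_1\otimes b_2)\}.
\end{equation}

We use only two facts about the crystals $\B(\la)$. Both belong to the original construction of crystal bases \cite{K91}; see also \cite[Chapters 4 and 5]{HK}.
\begin{itemize}
\item[(A)] The crystal $\B(\la)$ has character $\chi(\la)$, and all its elements are obtained from $u_\la$ by applying operators $f_i$.
\item[(B)] For $\la,\mu\in P^+$, the connected component of $u_\la\otimes u_\mu$ in $\B(\la)\otimes\B(\mu)$ is isomorphic to $\B(\la+\mu)$, with $u_\la\otimes u_\mu$ corresponding to $u_{\la+\mu}$.
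\end{itemize}
By (A), $u_\la$ is the only element of weight $\la$, and all weights lie in $\la-\sum_i\Z_{\geq0}\alpha_i$. So whenever $f_i^ku_\la\neq0$ we have
\begin{equation}\label{string}
\ep_i(f_i^ku_\la)=k,\qquad \ep_j(f_i^ku_\la)=0\quad(j\neq i).
\end{equation}

\subsection{An example}

Let $\g=B_2$, with $m_1=1$ and $m_2=2$. For $\la=\om_1$ the crystals $\B^L(\la)$ and $\B(\la)$ are
$$
v_\la\overset{1}{\to}\bullet\overset{2}{\to}\bullet\overset{1}{\to}\bullet
\qquad\text{and}\qquad
u_\la\overset{1}{\to}\bullet\overset{2}{\to}\circ\overset{2}{\to}\bullet\overset{1}{\to}\bullet ,
$$
and $\B'(\la)$ omits only the middle element. To compare the last elements $f_1f_2f_1v_\la$ and $f_1f_2^2f_1u_\la$, the proof below takes $\mu=\check\om_2=2\om_2$ and finds
\begin{align*}
f_1f_2f_1(v_\mu\otimes v_\la)&=f_1f_2v_\mu\otimes f_1v_\la,\\
f_1f_2^2f_1(u_\mu\otimes u_\la)&=f_1f_2^2u_\mu\otimes f_1u_\la .
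\end{align*}
The word $f_1f_2f_1$ has been replaced by the shorter words $f_1f_2$ and $f_1$. A new highest weight has appeared, which is why the induction treats all highest weights together.

\subsection{Proof of Theorem \ref{thmcrys}}\label{pf}

A \emph{word} is a product $w=x_n\cdots x_1$ of \emph{letters} $x_s\in\{e_i,f_i\mid i\in I\}$, in which $x_1$ acts first. We put $w^L=x_n^L\cdots x_1^L$. The first lemma is stated for $\g$ and will also be used for $\Lg$.

\begin{lem}\label{swap}
Let $\la,\mu$ be dominant and let $w$ be a word with $wu_\la\neq0$. Then $w(u_\mu\otimes u_\la)\neq0$, and $\ep_i(w(u_\mu\otimes u_\la))=\ep_i(wu_\la)$ for all $i$.
\end{lem}

\begin{proof}
By (B) we may replace $u_\mu\otimes u_\la$ by $u_\la\otimes u_\mu$. For $b\in\B(\la)$ we have $D_i(b\otimes u_\mu)=\phi_i(b)\geq0$. So $e_i$ acts on the left factor, and so does $f_i$ if $f_ib\neq0$. Hence $w(u_\la\otimes u_\mu)=wu_\la\otimes u_\mu$, and \eqref{eps} gives the result.
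\end{proof}

\begin{defi}
For an element $c$ of an $\Lg$-crystal and an element $b$ of a $\g$-crystal, we write $c\sim b$ if $\wt(b)=\wt(c)$ and $\ep_i(b)=m_i\ep_i(c)$ for all $i$.
\end{defi}

In that case $\phi_i(b)=m_i\phi_i(c)$ too. So for every letter $x$,
\begin{equation}\label{zero}
\text{if } c\sim b,\text{ then }\quad xc\neq0\iff x^Lb\neq0 .
\end{equation}

\begin{lem}\label{scale}
Let $c=c_1\otimes c_2$ and $b=b_1\otimes b_2$, where $c_1\sim b_1$ and $c_2\sim b_2$. Then $c\sim b$. If $x$ is a letter with $xc\neq0$, then $x^L$ acts on a single factor of $b$, on the same side as $x$ acts in $c$.
\end{lem}

\begin{proof}
We have $D_i(b)=m_iD_i(c)$, so $c\sim b$ by \eqref{eps}, and $x^Lb\neq0$ by \eqref{zero}. On whichever factor they act, $f_i$ lowers $D_i$ by one and $e_i$ raises it by one. Let $x=f_i$. If $D_i(c)>0$, then $D_i(b)\geq m_i$ and all $m_i$ operators act on the left. If $D_i(c)\leq0$, they all act on the right. Let $x=e_i$. If $D_i(c)<0$, then $D_i(b)\leq-m_i$ and all $m_i$ operators act on the right. If $D_i(c)\geq0$, they all act on the left.
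\end{proof}

\begin{prop}\label{main}
Let $\la\in P'\cap P^+$ and let $w$ be a word. Then either $wv_\la$ and $w^Lu_\la$ are both zero, or both are non-zero and $wv_\la\sim w^Lu_\la$.
\end{prop}

\begin{proof}
We use induction on the length $n$ of $w=x_n\cdots x_1$, for all $\la$ at once. The case $n=0$ is clear. Let $n\geq1$. By the induction hypothesis for $x_{n-1}\cdots x_1$ and \eqref{zero}, the two elements vanish together. Assume that they are non-zero. Their weights agree because $\alpha_i^L=m_i\alpha_i$, so only the functions $\ep_l$, $l\in I$, have to be compared.

Let $i$ be the index of $x_1$. If all letters have index $i$, then $wv_\la=f_i^kv_\la$ and $w^Lu_\la=f_i^{m_ik}u_\la$ for some $k\geq0$, and we are done by \eqref{string}.

Otherwise let $x_p$ be the first letter with an index $j\neq i$. Then $p\geq2$ and $x_{p-1}\cdots x_1v_\la=f_i^kv_\la$ for some $k\geq0$. This element is killed by $e_j$, so $x_p=f_j$. Put $\mu=\check\om_j$ and apply $w$ to $v_\mu\otimes v_\la$ one letter at a time. By Lemma \ref{swap} we never obtain $0$. After $s$ steps we have
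$$
x_s\cdots x_1(v_\mu\otimes v_\la)=y_sv_\mu\otimes z_sv_\la ,
$$
where the words $y_s$ and $z_s$ consist of the letters which have acted on the left and on the right. The letters $x_1,\dots,x_{p-1}$ act on the right, because $e_iv_\mu=f_iv_\mu=0$. The letter $x_p$ acts on the left, because $D_j(v_\mu\otimes f_i^kv_\la)=1$. Neither factor receives all $n$ letters, so \emph{all the words $y_s,z_s$ are shorter than $w$}. By the induction hypothesis,
$$
y_sv_\mu\sim y_s^Lu_\mu,\qquad z_sv_\la\sim z_s^Lu_\la\qquad(0\leq s\leq n).
$$
Lemma \ref{scale} now shows, for $s=1,\dots,n$ in turn, that
$$
x_s^L\cdots x_1^L(u_\mu\otimes u_\la)=y_s^Lu_\mu\otimes z_s^Lu_\la ,
$$
and finally that $w(v_\mu\otimes v_\la)\sim w^L(u_\mu\otimes u_\la)$. Using Lemma \ref{swap} for $\g$ and for $\Lg$, we get for all $l\in I$
\[
\ep_l(w^Lu_\la)=\ep_l(w^L(u_\mu\otimes u_\la))=m_l\,\ep_l(w(v_\mu\otimes v_\la))=m_l\,\ep_l(wv_\la).\qedhere
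\]
\end{proof}

To finish the proof of Theorem \ref{thmcrys}, set $S(wv_\la)=w^Lu_\la$. Let $w,z$ be words which do not kill $v_\la$. Let $\bar z$ be obtained from $z$ by reversing the order of the letters and exchanging each $e_i$ with $f_i$. Then
$$
wv_\la=zv_\la\iff \bar zwv_\la=v_\la\iff \bar z^Lw^Lu_\la=u_\la\iff w^Lu_\la=z^Lu_\la .
$$
The middle equivalence follows from Proposition \ref{main}, since $v_\la$ and $u_\la$ are the only elements of weight $\la$ in their crystals. So $S$ is well defined and injective, and by (A) it is defined on all of $\B^L(\la)$. By Proposition \ref{main} it preserves weights and is consistent with $S(0)=0$, and its image is the set of all non-zero $w^Lu_\la$, which is $\B'(\la)$. The relations $Se_i=e_i^LS$ and $Sf_i=f_i^LS$ hold by construction. This proves Theorems \ref{thmcrys} and \ref{thmchar}. \qed

\begin{rem}
Neither the finiteness of the crystals nor the values of the $m_i$ played any role, and {\rm(A)} and {\rm(B)} are proved in \cite{K91} for all symmetrizable Kac--Moody algebras. So the proof applies unchanged to such an algebra, with $r$ any common multiple of the $r_i$ and $m_i=r/r_i$. In particular, the restriction $r\leq3$ of \cite[Remark 2.12]{FH} is not needed.
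\end{rem}

\section{Two conjectures on the Langlands duality}\label{conj}

We now turn from $\B'(\la)$ to the larger set
$$
\tilde\B(\la)=\{b\in\B(\la)\mid\wt(b)\in P'\},
$$
which is defined for every $\la\in P^+$. The operators $e_i^L,f_i^L$ make it a semi-normal $\Lg$-crystal, with string lengths $\ep_i^L=\lfloor\ep_i/m_i\rfloor$ and $\phi_i^L=\lfloor\phi_i/m_i\rfloor$. An example in \cite[Section 6.2]{FH} shows that it need not be the crystal of a module. Conjectures 6.1 and 6.4 of \cite{FH} are the two parts of the following theorem. The first part is due to Littelmann \cite{L98} and McGerty \cite[Theorem 5.5]{M}, and the shift by $\rho^L-\rho$ in the proof is McGerty's.

\begin{thm}\label{thmconj}
Let $\g$ be a finite-dimensional simple Lie algebra and $\la\in P^+$.

{\rm(1)} $\Pi(\chi(\la))$ is the character of a finite-dimensional $\Lg$-module $M$.

{\rm(2)} There is a weight-preserving bijection from $\tilde\B(\la)$ to the crystal of $M$ which carries $\ep_i^L,\phi_i^L$ to $\ep_i,\phi_i$ for all $i\in I$.
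\end{thm}

\subsection{Reminder -- tensor product multiplicities}

Let $V$ be a finite-dimensional $\g$-module with crystal $B$ and character $\sum_\nu d(\nu)e^\nu$, and put $\rho=\sum_i\om_i$. If $\mu$ and $\mu+\nu$ are dominant, then
\begin{multline}\label{count}
\#\{b\in B\mid\wt(b)=\nu,\ \ep_i(b)\leq\mu(\check\alpha_i)\text{ for all }i\}\\
=\sum_{s\in W}\det(s)\,d(\mu+\nu+\rho-s(\mu+\rho)).
\end{multline}
Indeed, both sides are the multiplicity of $L(\mu+\nu)$ in $L(\mu)\otimes V$. By \eqref{eps}, the left side counts the highest elements of weight $\mu+\nu$ in $\B(\mu)\otimes B$, which is the crystal of this module \cite{K91}. The right side is the value given by the Weyl character formula. By linearity, for $\mu=0$ the right side is the coefficient of $\chi(\nu)$ even when $d$ describes a virtual character.

\subsection{Proof of Theorem \ref{thmconj}}

For $\mu\in P'\cap P^+$ and $\nu\in P'$, let $N(\mu,\nu)$ be the number of $b\in\tilde\B(\la)$ of weight $\nu$ such that $\ep_i^L(b)\leq\mu(\check\alpha_i^L)$ for all $i$. With $\rho^L=\sum_im_i\om_i$, these inequalities read
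$$
\ep_i(b)\leq\mu(\check\alpha_i)+m_i-1=(\mu+\rho^L-\rho)(\check\alpha_i).
$$
If $\mu+\nu$ is dominant, we may apply \eqref{count} with $\mu+\rho^L-\rho$ in place of $\mu$, and we obtain
\begin{equation}\label{countL}
N(\mu,\nu)=\sum_{s\in W}\det(s)\,d(\la,\mu+\nu+\rho^L-s(\mu+\rho^L)).
\end{equation}
All the weights $\mu+\nu+\rho^L-s(\mu+\rho^L)$ lie in $P'$. So this sum is the right side of \eqref{count} for the Lie algebra $\Lg$ and its virtual character $\Pi(\chi(\la))$.

Taking $\mu=0$, we find that the coefficient of $\chi^L(\nu)$ in $\Pi(\chi(\la))$ is $N(0,\nu)\geq0$. This proves (1).

Let $N'(\mu,\nu)$ be the number of elements $c$ of weight $\nu$ in the crystal of $M$ such that $\ep_i(c)\leq\mu(\check\alpha_i^L)$ for all $i$. If $\mu+\nu$ is dominant, then $N'(\mu,\nu)=N(\mu,\nu)$, by \eqref{countL} and by \eqref{count} for $M$. If it is not dominant, both numbers vanish, since $\ep_i^L(b)$ and $\ep_i(c)$ are at least $-\nu(\check\alpha_i^L)$ in weight $\nu$. By inclusion--exclusion in $\mu$, for each $\nu$ and each $(a_i)\in\Z_{\geq0}^I$ there are as many $b$ of weight $\nu$ with $(\ep_i^L(b))=(a_i)$ as there are $c$ of weight $\nu$ with $(\ep_i(c))=(a_i)$. Choose a bijection between each such pair of sets. The resulting map also carries $\phi_i^L$ to $\phi_i$, because on these sets both are equal to $a_i+\nu(\check\alpha_i^L)$. This proves (2). \qed

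\begin{thebibliography}{OSS}

\bibitem[B]{B} T. H. Baker, \emph{Zero actions and energy functions for perfect crystals}, Publ. Res. Inst. Math. Sci. \textbf{36} (2000), 533--572.

\bibitem[FH]{FH} E. Frenkel and D. Hernandez, \emph{Langlands duality for representations of quantum groups}, Math. Ann. \textbf{349} (2011), 705--746; arXiv:0809.4453.

\bibitem[HK]{HK} J. Hong and S.-J. Kang, \emph{Introduction to Quantum Groups and Crystal Bases}, Grad. Stud. Math. \textbf{42}, Amer. Math. Soc., 2002.

\bibitem[J]{J} A. Joseph, \emph{Quantum Groups and Their Primitive Ideals}, Ergeb. Math. Grenzgeb. (3) \textbf{29}, Springer, 1995.

\bibitem[K1]{K91} M. Kashiwara, \emph{On crystal bases of the $q$-analogue of universal enveloping algebras}, Duke Math. J. \textbf{63} (1991), 465--516.

\bibitem[K2]{K93} M. Kashiwara, \emph{The crystal base and Littelmann's refined Demazure character formula}, Duke Math. J. \textbf{71} (1993), 839--858.

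\bibitem[K3]{K96} M. Kashiwara, \emph{Similarity of crystal bases}, Contemp. Math. \textbf{194} (1996), 177--186.

\bibitem[K4]{K03} M. Kashiwara, \emph{Realizations of crystals}, Contemp. Math. \textbf{325} (2003), 133--139; arXiv:math/0202268.

\bibitem[L1]{L95} P. Littelmann, \emph{Paths and root operators in representation theory}, Ann. of Math. (2) \textbf{142} (1995), 499--525.

\bibitem[L2]{L98} P. Littelmann, \emph{Contracting modules and standard monomial theory for symmetrizable Kac--Moody algebras}, J. Amer. Math. Soc. \textbf{11} (1998), 551--567.

\bibitem[M]{M} K. McGerty, \emph{Langlands duality for representations and quantum groups at a root of unity}, Comm. Math. Phys. \textbf{296} (2010), 89--109; arXiv:0902.1485.

\bibitem[N]{N} H. Nakajima, \emph{$t$-analogs of $q$-characters of quantum affine algebras of type $A_n$, $D_n$}, Contemp. Math. \textbf{325} (2003), 141--160.

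\bibitem[OSS]{OSS} M. Okado, A. Schilling and M. Shimozono, \emph{Virtual crystals and fermionic formulas of type $D_{n+1}^{(2)}$, $A_{2n}^{(2)}$, and $C_n^{(1)}$}, Represent. Theory \textbf{7} (2003), 101--163.

\bibitem[PS]{PS} J. Pan and T. Scrimshaw, \emph{Virtualization map for the Littelmann path model}, Transform. Groups \textbf{23} (2018), 1045--1061; arXiv:1509.08103.

\bibitem[SS]{SS} B. Salisbury and T. Scrimshaw, \emph{Virtual crystals and Nakajima monomials}, SIGMA \textbf{14} (2018), Paper 103; arXiv:1707.09638.

\end{thebibliography}

\end{document}
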